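\documentclass[a4paper, reqno, 11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}

\newcommand{\bF}{{\breve F}}
\newcommand{\bK}{{\breve K}}
\newcommand{\bW}{{\breve W}}
\newcommand{\bO}{{\breve \Omega}}
\newcommand{\bS}{{\breve S}}
\newcommand{\CT}{\mathcal T}
\newcommand{\CX}{\mathcal X}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\fkp}{\mathfrak p}
\newcommand{\fkO}{\mathfrak O}
\newcommand{\kk}{\bar{\mathbf k}}
\newcommand{\af}{\mathrm{af}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\pr}{pr}

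\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Tits groups for ramified reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over a non-archimedean local field $F$, and let $\bF$ be the completed maximal unramified extension of $F$. For every $G$ we determine when the affine simple reflections of $G(\bF)$ have representatives satisfying the Coxeter relations, when the affine Weyl group has a Tits group, and when the Iwahori-Weyl group has one. The main condition is that certain quadratic and cubic extensions attached to $G$ be generated by a root of a uniformizer. In particular, the affine Weyl group of every tamely ramified group, unitary groups included, has a Tits group over $\bF$ and over $F$. This extends, and in part corrects, a theorem of Ganapathy. Ganapathy and He expected the Iwahori-Weyl group of a tamely ramified group to have a Tits group. We prove this for absolutely almost simple groups and show that it fails in general.
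\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over a non-archimedean local field $F$ of residue characteristic $p$. Write $W\supset W_\af$ for the Iwahori-Weyl group and the affine Weyl group of $G(F)$, and $\bW\supset\bW_\af$ for their counterparts over the completed maximal unramified extension $\bF$. Howe's presentation \cite{How} of the Hecke algebra of $\GL_n(F)$ at an Iwahori congruence level depends on a good choice of representatives for $W$. To carry it over to other groups, Ganapathy and He \cite{GH} defined Tits groups of $W$ and $\bW$, by analogy with \cite{Ti66}. A Tits group of $W$ is a subgroup of $G(F)$ which is an extension of $W$ by a prescribed elementary abelian $2$-group $S_2$, and in which the affine simple reflections have representatives that satisfy the Coxeter relations and have prescribed squares (Definition \ref{def:tits}). They showed that a Tits group yields a presentation like Howe's, and they proved the following.

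\begin{theorem}[\S 5 and \S 6 of \cite{GH}]\label{thm:GH}
If $G$ splits over $\bF$, then $\bW$ and $W$ have Tits groups.
\end{theorem}

They also found a wildly ramified unitary group without a Tits group, and stated the expectation that $\bW$ has one whenever $G$ is tamely ramified \cite[\S 3.2]{GH}. Ganapathy \cite{Gan} then studied the affine Weyl groups of ramified groups. Theorem 1.2 of that paper asserts three things: $\bW_\af$ has a Tits group if $G_\bF$ has no unitary factor; the Coxeter relations can be satisfied in a ramified $\U_{2r+1}$; and they cannot be satisfied in any ramified $\U_{2r}$ with $r\ge3$. Among related works, Adrian \cite{Adr} and Li \cite{Li} lift the elements of length zero for split groups, and \cite{Gan2} compares Hecke algebras over close local fields without using Tits groups.

In this article we settle the existence question over $\bF$ for all $G$, both for $\bW_\af$ and for $\bW$. It turns out that the first and third assertions above need an arithmetic hypothesis, which we now describe.

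Let $k$ be $F$ or $\bF$. Write the simply connected cover of the derived group of $G_k$ as a product of groups $\Res_{K/k}H$ with $H$ absolutely almost simple. We call the groups $H$ the \emph{factors} of $G_k$. A factor is \emph{ramified} if it does not split over $\bK$. In that case, let $L$ be the field of definition of a vertex of its Dynkin diagram that is moved by the Galois group. Then $L/K$ is totally ramified of degree $d\in\{2,3\}$. If $d=3$, then $H$ is a \emph{triality} factor. If $d=2$, then $H$ is \emph{odd unitary} (type $A_{2r}$), \emph{even unitary} (type $A_{2r-1}$, $r\ge3$), \emph{orthogonal} (type $D_{r+1}$, $r\ge2$), or of type $E_6$. Note that $\SU_4$ counts as orthogonal.

We say that $L/K$ is \emph{pure} if $L$ has a uniformizer $\pi$ with $\pi^d\in K$. A factor is \emph{impure} if it is ramified and $L/K$ is not pure, and $G$ is \emph{pure} if it has no impure factor. This does not depend on $k$ (Lemma \ref{lem:pure}). Tamely ramified groups are pure, and so is every group when $p\ge5$. The extension $\BQ_2(\sqrt2)/\BQ_2$ is pure, while $\BQ_2(\sqrt{-1})/\BQ_2$ is not.

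For impure orthogonal factors the answer also depends on the center of $G$. Suppose that $G_k$ is quasi-split, and let $T$ be the centralizer of a maximal split torus. An orthogonal factor has relative root system $B_r$. Let $b$ be one of its short roots, and let $\lambda$ be the shortest non-zero translation of the affine Weyl group in the direction $b^\vee$. We consider two conditions on this factor.
\begin{itemize}
\item[(C)] $\lambda$ has a representative $t\in T(k)$ fixed by the stabilizer of $b$ in the relative Weyl group of $G_k$.
\item[(T)] $\lambda$ has a representative $t$ as in (C) with $t\,s_b(t)=b^\vee(-1)^{r-1}$.
\end{itemize}
Our first result is proved in \S\ref{sec:breve}.

\begin{theorem}\label{thm:A}
\begin{enumerate}
\item $\bW_\af$ has a Tits group if and only if every impure factor of $G_\bF$ is orthogonal and satisfies \textup{(T)}.
\item The affine simple reflections have representatives in $G(\bF)$ satisfying the Coxeter relations if and only if every impure factor of $G_\bF$ is either odd unitary, or orthogonal and satisfies \textup{(C)}.
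\item An impure orthogonal factor satisfies \textup{(T)} if $G$ is adjoint. It does not satisfy \textup{(C)} if $G$ is semisimple and simply connected, or is a special orthogonal group.
\end{enumerate}
\end{theorem}

So for a simply connected group, $\bW_\af$ has a Tits group exactly when $G$ is pure. Contrary to \cite[Theorem 1.2]{Gan}, a tamely ramified $\U_{2r}$ has a Tits group, while the quasi-split $\SO_8$ attached to $\BQ_2(\sqrt{-1})$ has none. Explicit matrices for $\U_{2r}$ are given in \S\ref{sec:unitary}, and Remark \ref{rem:compare} explains where the discrepancies arise.

We indicate the method. When $\pi^d\in K$, the conjugates of $\pi$ are its multiples by roots of unity. We can then specialize identities from Kac's realization of the twisted affine Lie algebras \cite[Chapter 8]{Kac}. The idea of working with twisted loop groups over the integers is due to Tits and was developed by Louren\c co \cite{Lou}. For the converse, we evaluate a root on a representative of a translation and obtain an element of $L$ whose $d$-th power lies in $K$. Part (2) also uses a variant of the computation in $\U_6$ from \cite{GH,Gan}. Conditions (C) and (T) come from Bernstein's presentation of the affine braid group (see \cite[Chapter 3]{Mac}).

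In \S\ref{sec:F} we pass to $F$. Let $\sigma$ be the Frobenius of $G(\bF)$.

\begin{theorem}\label{thm:B}
\begin{enumerate}
\item If $G$ is pure, then $\bW_\af$ has a $\sigma$-stable Tits group whose $\sigma$-fixed points form a Tits group of $W_\af$.
\item If $W_\af$ has a Tits group, then every impure factor of $G$ is orthogonal. The converse holds if $G$ is adjoint.
\item If $G$ is quasi-split, then $W_\af$ has a Tits group if and only if every impure factor of $G$ is orthogonal and satisfies \textup{(T)} over $F$.
\item If $G$ is semisimple and simply connected, then $W_\af$ has a Tits group if and only if every impure factor is a non-quasi-split orthogonal factor of type $D_{2m}$, where $m=2$ or $\operatorname{char}F=2$.
\end{enumerate}
\end{theorem}

In particular, for $p\neq2$ and arbitrary $G$, the group $W_\af$ has a Tits group if and only if $G$ is pure. Finally, \S\ref{sec:IW} treats the Iwahori-Weyl group. Let $\Gamma_0$ be the inertia group, $\bW_0$ the relative Weyl group over $\bF$, and $\bO\subset\bW$ the group of elements of length zero.

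\begin{theorem}\label{thm:C}
\begin{enumerate}
\item $\bW$ has a Tits group if and only if the following hold:
\begin{enumerate}
\item $\bW_\af$ has a Tits group;
\item $\bO$ acts trivially on the affine Dynkin diagram of each impure factor;
\item the Kottwitz homomorphism $T(\bF)/\bS_2\to X_*(T)_{\Gamma_0}$ has a $\bW_0$-equivariant homomorphic section.
\end{enumerate}
\item Let $G$ be a product of Weil restrictions of absolutely almost simple groups, for example an adjoint group. Then $\bW$ has a Tits group if and only if $G$ is pure, and in that case $W$ has one too.
\item For every $F$ there is a tamely ramified $G$, with connected center and split simply connected derived group, for which $\bW$ has no Tits group.
\end{enumerate}
\end{theorem}

For tamely ramified groups, Corollary \ref{cor:tame} turns (1) into a condition on the root datum with its inertia action. Two questions over $F$ are left open. Theorem \ref{thm:B} does not cover the impure groups with $p=2$ whose impure factors are all orthogonal and which are not quasi-split, adjoint or simply connected. We also give no analogue of Theorem \ref{thm:C}(1) for $W$.

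\section{Preliminaries}

\subsection{Notation}
Let $\kk$ be the residue field of $\bF$. For a discretely valued field $K$, let $\fkO_K$ be its ring of integers, $\fkp_K$ the maximal ideal, and $v_K$ the valuation with image $\BZ$. The non-trivial automorphism of a separable quadratic extension is written $x\mapsto\bar x$.

Fix a maximal $F$-split torus $A$ of $G$ and a maximal $\bF$-split $F$-torus $S\supset A$. Since $G_\bF$ is quasi-split, $T=Z_G(S)$ is a maximal torus. Fix a $\sigma$-stable alcove in the apartment of $S$. Objects over $\bF$ carry a breve. In statements about both fields we write $k$ for the field and omit the breve, and $N$ and $M$ denote the normalizer and centralizer of the maximal $k$-split torus.

For a relative root $b$ and $1\ne u\in U_b(k)$, let $m(u)$ be the unique element of $N(k)$ in $U_{-b}(k)\,u\,U_{-b}(k)$. Then $m(u^{-1})=m(u)^{-1}$. We use \cite[Proposition 6.1.8]{BT1} in the following form.
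\begin{itemize}
\item[(BT)] If $b\neq b'$ lie in a common basis of the relative root system, then $m(u)m(u')\cdots=m(u')m(u)\cdots$ for all non-trivial $u\in U_b(k)$ and $u'\in U_{b'}(k)$. The number of terms on each side is the order of $s_bs_{b'}$.
\end{itemize}

\subsection{The Iwahori-Weyl group over $\bF$}\label{sec:kott}
We refer to \cite[\S 7]{Kot} and \cite{HR}. Put $\Lambda=X_*(T)_{\Gamma_0}$. The Kottwitz homomorphism $\kappa:T(\bF)\to\Lambda$ is surjective, and its kernel is denoted by $T(\bF)_1$. If $E/\bF$ is a finite Galois extension splitting $T$, with uniformizer $\pi_E$, then $\kappa(\Nm_{E/\bF}\nu(\pi_E))$ is the class of $\nu\in X_*(T)$, and $T(\bF)_1=\Nm_{E/\bF}(X_*(T)\otimes\fkO_E^\times)$. The Lang map $t\mapsto t\sigma(t)^{-1}$ is surjective on $T(\bF)_1$.

We have $\bW=N_G(S)(\bF)/T(\bF)_1=\bW_\af\rtimes\bO$, and $\bW/\Lambda=\bW_0$. The Kottwitz homomorphism of $G$, which is functorial in $G$, identifies $\bO$ with $\pi_1(G)_{\Gamma_0}$. The Coxeter group $\bW_\af$ is the product of the affine Weyl groups of the factors. Let $\breve\Delta$ be the set of simple affine roots.

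If $G$ is adjoint, then $\Lambda$ is torsion-free and $\bO$ acts faithfully on $\breve\Delta$. For the adjoint group of a ramified factor, $\bO$ has order $2$ in the even unitary and orthogonal cases, and is trivial otherwise.

\subsection{The Iwahori-Weyl group over $F$}\label{sec:WF}
The group $W$ is the quotient of $N_G(A)(F)$ by the parahoric subgroup of $Z_G(A)(F)$. By \cite{Ri}, $W=\bW^\sigma$, and lengths add in $W$ if and only if they add in $\bW$. By the surjectivity of the Lang map, $N_G(S)(F)$ maps onto $W$. The simple reflections of $W_\af=\bW_\af^\sigma$ are the longest elements $s_\CX$ of the finite groups generated by the reflections in a $\sigma$-orbit $\CX\subset\breve\Delta$ \cite[Theorem A.8]{Lus}. The simple affine root attached to $s_\CX$ is taken to be the common restriction $a$ of the members of $\CX$, also when $2a$ is an affine root.

Since $\sigma$ is transitive on $\CX$, the diagram $\CX$ is a union of copies of $A_1$ or of copies of $A_2$. Let $b$ be the gradient of $a$, and let $c_\CX$ be the sum of the coroots of the gradients of the members of $\CX$. This is a cocharacter of $A$ negated by $s_\CX$. Computing $\langle b,c_\CX\rangle$ gives
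\begin{equation}\label{eq:coroot}
b^\vee=c_\CX\ \text{ in the case of }A_1,\qquad b^\vee=2c_\CX\ \text{ in the case of }A_2.
\end{equation}

\subsection{Pure extensions}
For $p=d=2$, the distinction between pure and impure extensions is that between the ramified prime and ramified unit cases in \cite{Jac}.

\begin{lemma}\label{lem:pure}
Let $K$ be a finite extension of $k$, and let $L/K$ be separable and totally ramified of degree $d\in\{2,3\}$.
\begin{enumerate}
\item $L/K$ is pure if and only if its different has valuation $d-1+v_L(d)$. Hence $L/K$ is pure if and only if $L\bK/\bK$ is.
\item Let $d=2$. The non-zero elements of trace zero have odd valuation if $L/K$ is pure, and even valuation otherwise. In the norm one torus of $L/K$, we have $\kappa(-1)\neq0$ if and only if $L/K$ is pure.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both conditions hold if $p\neq d$, and both fail if $\operatorname{char}K=d$. So let $p=d$ and $\operatorname{char}K=0$. The different is generated by $f'(\pi)$, where $f=X^d+\sum_{i<d} c_iX^i$ is the minimal polynomial of any uniformizer $\pi$. The non-zero terms of $f'(\pi)$ have distinct valuations. So the condition on the different says that $c_i\in d\,\fkp_K$ for $0<i<d$, and it holds for pure extensions.

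Conversely, assume the condition. Replacing $\pi$ by $\pi+c_{d-1}/d$, we may assume that $\pi$ has trace zero. This settles $d=2$. If $d=3$, we have $\pi^3+3c\pi+c_0=0$ with $c\in\fkp_K$. By Hensel's lemma, $Y^2-Y-c/\pi^2$ has a root $Y\in\fkO_L^\times$. The uniformizer $y=\pi Y$ satisfies $\pi=y-c/y$, so $y^3$ is a root of $X^2+c_0X-c^3$. The Newton polygon shows that this polynomial splits over $K$. Thus $y^3\in K$.

(2) The elements of trace zero form a $K$-line, and a uniformizer $\pi$ lies on it if and only if $\pi^2\in K$. This gives the first claim. The second follows from $\kappa(x/\bar x)=v_L(x)\bmod2$.
\end{proof}

\section{Definition of a Tits group}

Let $\bS_2$ be the group generated by the elements $b^\vee(-1)$, for $b$ a root of $S$, and put $S_2=\bS_2^\sigma$.

\begin{definition}\label{def:tits}
A \emph{Coxeter family} over $k$ is a family of representatives $m_s\in N(k)$ of the affine simple reflections such that $m_sm_{s'}\cdots=m_{s'}m_s\cdots$ whenever $ss'$ has finite order, with that many terms on each side. It is a \emph{Tits family} if moreover $m_s^2=b^\vee(-1)$, where $b$ is the gradient of the simple affine root attached to $s$.

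A \emph{Tits group} of $W_\af$ (resp.\ $W$) over $k$ is a subgroup of $N(k)$ which contains a Tits family and maps onto $W_\af$ (resp.\ $W$) with kernel $S_2$.
\end{definition}

A Coxeter family extends to a cross-section $w\mapsto m_w$ of $W_\af$ by multiplying along reduced expressions. So this definition is equivalent to those in \cite[\S 3]{Gan} and \cite[\S 3]{GH}. These two differ from each other only in the square prescribed for a divisible gradient over $\bF$, where we follow \cite{Gan}.

We record some consequences of the definition.

\begin{itemize}
\item[(R1)] For a Coxeter family, the kernel of $\langle m_s\rangle\to W_\af$ is the normal closure of the $m_s^2$, by the Coxeter presentation. By \eqref{eq:coroot}, the elements $b^\vee(-1)$ lie in $S_2$. So if a Tits family normalizes $S_2$, then $S_2\langle m_s\rangle$ is a Tits group of $W_\af$. When $G_k$ is quasi-split, all of $N(k)$ normalizes $S_2$.
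\item[(R2)] Given a Coxeter or Tits family for $G$, the members belonging to a factor $H$ project to such a family for $H_\ad$ over $K$.
\item[(R3)] Suppose that each factor $H$ has a Coxeter or Tits family in $H(K)$. Their images together form such a family for $G$.
\item[(R4)] The choice of alcove is immaterial, since $N_G(S)(k)$ is transitive on the alcoves of the apartment and normalizes $S_2$.
\end{itemize}

\section{Tits groups of affine Weyl groups over $\bF$}\label{sec:breve}

\subsection{Representatives for the affine simple reflections}\label{sec:reps}
In this subsection $H$ is a factor of $G_k$ which is either split, or ramified and quasi-split. Its roots and affine roots are then the same over $K$ and over $\bK$. If $H$ is split, put $L=K$ and $d=1$. Let $\pi$ be a uniformizer of $L$. The lists of affine roots used below are read off from \cite[4.2.21--4.2.23]{BT2}; see also \cite[1.15, 1.16]{Ti79}.

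\subsubsection{A uniform construction}\label{sec:uniform}
Assume that $H$ is not odd unitary. The absolute roots above a relative root are pairwise orthogonal and form a Galois orbit. If $d>1$, this orbit has $d$ elements for a short root and one element for a long root. Let $b$ be a relative root, short if $d>1$. Choose a root $\beta$ above $b$ with field of definition $L$, and put $h_\beta(x)=\Nm_{L/K}\beta^\vee(x)$ for $x\in L^\times$. We use the same symbol for its image in $G(k)$. The reflection $s_b$ is the product of the reflections in the conjugates of $\beta$. Therefore
\begin{equation}\label{eq:refl}
s_b\beta=-\beta,\qquad t\,s_b(t)^{-1}=h_\beta(\beta(t))\quad\text{for }t\in T(k).
\end{equation}
Suppose that $d=2$, and that $b'$ is a short root orthogonal to $b$ such that $b+b'$ is a root. The roots above $b$ and $b'$ have the form $\epsilon_1\pm\epsilon_0$ and $\epsilon_2\pm\epsilon_0$ in a subsystem of type $D_3$. So for $\beta'$ above $b'$,
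\begin{equation}\label{eq:D3}
\beta'(h_\beta(x))=(x/\bar x)^{\pm1}.
\end{equation}

Fix a Galois-stable pinning of $H$, with relative simple roots $b_1,\dots,b_r$. Let $n_i$ be the product of Tits' representatives \cite{Ti66} of the reflections in the simple roots above $b_i$. Let $-b_0$ be the highest root if $d=1$, and the highest short root if $d>1$. Take the common fixed point of $n_1,\dots,n_r$ as origin. Then $b_0+\frac1d,b_1,\dots,b_r$ are the simple affine roots of an alcove. Choose $\beta$ above $b_0$ as before. Choose $i_0\ge1$ and $g\in\langle n_1,\dots,n_r\rangle$ with $gb_{i_0}=b_0$. The element
\[
n_0=h_\beta(\pi)\,g\,n_{i_0}\,g^{-1}
\]
represents the reflection in $b_0+\frac1d$. These are essentially the representatives of \cite[\S 4.1]{Gan}.

\begin{proposition}\label{prop:exist}
If $\pi^d\in K$, then $n_0,\dots,n_r$ is a Tits family in $H(K)$.
\end{proposition}

\begin{proof}
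The equalities $n_i^2=b_i^\vee(-1)$ are checked in a product of copies of $\SL_2$.

Let $\mathcal H$ be the pinned Chevalley group over $\BZ$ of the same type as $H$. Let $\theta$ be a pinned automorphism of order $d$ whose orbits on the simple roots are the Galois orbits. For a simple root $\alpha$, let $X_{\pm\alpha}$ be the root vectors of the pinning, with $[X_\alpha,X_{-\alpha}]=\alpha^\vee$. We regard $n_1,\dots,n_r$ and $g$ as $\theta$-fixed elements of $\mathcal H(\BZ)$.

We first work over $\BQ(\zeta)(x)$, where $\zeta$ is a primitive $d$-th root of unity and $x$ is an indeterminate. For $i\geq1$, let $X_i$ and $Y_i$ be the sums of the $X_\alpha$ and of the $X_{-\alpha}$ over the roots $\alpha$ above $b_i$. With $\alpha=g^{-1}\beta$, put
\[
X_0=\Ad(g)\sum_{j=0}^{d-1}\zeta^jx\,X_{\theta^j\alpha},\qquad
Y_0=\Ad(g)\sum_{j=0}^{d-1}\zeta^{-j}x^{-1}X_{-\theta^j\alpha}.
\]
Then $(X_i,b_i^\vee,Y_i)$ is an $\mathfrak{sl}_2$-triple for $0\le i\le r$.

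We claim that $[X_i,Y_j]=0$ for $i\neq j$. This is clear for $i,j\ge1$. The bracket $[X_0,Y_j]$ has the non-zero weight $b_0-b_j$. By the choice of $b_0$, this weight can be a root only if $d>1$, and it is then long. Now $\theta$ acts trivially on the long root spaces, since they are conjugate to simple ones under $\langle n_1,\dots,n_r\rangle$. But $\theta$ multiplies $[X_0,Y_j]$ by $\zeta^{-1}\neq1$. So the bracket vanishes. The same argument applies to $[X_j,Y_0]$.

Let $i\neq j$ be such that $s_is_j$ has finite order. By the claim and the finite-dimensional representation theory of $\mathfrak{sl}_2$, the two triples satisfy the Serre relations of a root system of rank two. They therefore come from a homomorphism defined on the corresponding split simply connected group. By \cite{Ti66}, the elements $\exp(X_i)\exp(-Y_i)\exp(X_i)$ thus satisfy the Coxeter relations. These elements are $n_1,\dots,n_r$ and
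\[
\prod_{j=0}^{d-1}(\theta^j\beta)^\vee(\zeta^jx)\cdot g\,n_{i_0}\,g^{-1}.
\]
So the relations are identities in $\mathcal H(\BZ[\zeta,x^{\pm1}])$.

Since $\pi^d\in K$, the conjugates of $\pi$ are its multiples by the $d$-th roots of unity. As $d\le3$, we can map $\BZ[\zeta,x^{\pm1}]$ to the splitting field of $H$ so that $\zeta^jx$ goes to the conjugate of $\pi$ corresponding to the conjugate $\theta^j\beta$ of $\beta$. The displayed element then goes to $n_0$.
\end{proof}

\subsubsection{Unitary groups}\label{sec:unitary}
Let $V$ be a Hermitian space over $L$ with basis $e_{\pm1},\dots,e_{\pm r}$, together with $e_0$ if $\dim V$ is odd, such that $\langle e_i,e_{-j}\rangle=\delta_{ij}$. For $y\in L^\times$ define unitary transformations
\begin{align*}
n_i&:\ e_{\pm i}\mapsto-e_{\pm(i+1)},\quad e_{\pm(i+1)}\mapsto e_{\pm i}&&(1\le i<r),\\
\rho_i(y)&:\ e_{-i}\mapsto ye_i,\quad e_i\mapsto\bar y^{-1}e_{-i}&&(1\le i\le r),
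\end{align*}
fixing the other basis vectors. Then $\det\rho_i(y)=-y/\bar y$, and $\rho_i(y)^2$ multiplies $e_{\pm i}$ by $y/\bar y$.

Choose coordinates on the apartment so that $n_i$ is the reflection in $x_i=x_{i+1}$ and $\rho_i(y)$ is the reflection in $2x_i=v_L(y)$. The root group of $2\epsilon_i$ is parametrized by the elements $y$ of trace zero, and the corresponding elements $m(u)$ are the $\rho_i(y)$. By Lemma \ref{lem:pure}(2),
\begin{equation}\label{eq:walls}
\text{the walls with gradient }\pm2\epsilon_i\text{ are }
\begin{cases}2x_i\in1+2\BZ&\text{if $L/K$ is pure},\\ 2x_i\in2\BZ&\text{otherwise.}\end{cases}
\end{equation}
The other walls are $x_i\pm x_j\in\BZ$ and, if $\dim V$ is odd, the remaining hyperplanes $2x_i\in\BZ$. The latter have gradient $\pm\epsilon_i$.

The $n_i$ satisfy the Coxeter relations among themselves. Let $\rho=\rho_i(y)$. If $j\notin\{i-1,i\}$, then $\rho$ commutes with $n_j$. If $j\in\{i-1,i\}$, then $\rho$ commutes with $n_j\rho n_j^{-1}$ and with $n_j^2$, so
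\begin{equation}\label{eq:four}
\rho\, n_j\,\rho\, n_j=n_j\,\rho\, n_j\,\rho .
\end{equation}

\emph{Odd dimension.} Let $n_0$ and $n_r$ be $\rho_1(\pi)$ and $\rho_r(1)$, each modified by a scalar on $e_0$ so as to have determinant $1$. By the above, $n_0,\dots,n_r$ is a Coxeter family in $\SU(V)$ for the alcove $0<x_r<\dots<x_1<\frac12$, whatever $L/K$ is. This recovers \cite[Theorem 1.2(2)]{Gan}. Now suppose that $\bar\pi=-\pi$. By \eqref{eq:walls}, the gradients at the two ends are $\pm2\epsilon_1$ and $\pm\epsilon_r$. We have $n_0^2=(2\epsilon_1)^\vee(-1)$ and $n_r^2=1=\epsilon_r^\vee(-1)$. So we have a Tits family.

\emph{Even dimension.} Suppose that $\bar\pi=-\pi$ and $r\ge2$. Put
\[
\tau=\rho_1(1),\qquad n_0=\tau n_1\tau^{-1},\qquad n_r=\rho_r(\pi^{-1}).
\]
By \eqref{eq:walls}, the inequalities $-\frac12<x_r<\dots<x_1$ and $x_1+x_2<0$ define an alcove. The elements $n_0,\dots,n_r$ of $\SU(V)$ represent the reflections in its walls, and they have the required squares. The involution $\tau$ exchanges $n_0$ and $n_1$ and centralizes $n_2,\dots,n_r$. So the only relation left to check is $n_0n_1=n_1n_0$. Both sides send $e_{\pm i}$ to $-e_{\mp i}$ for $i=1,2$ and fix the other basis vectors. Thus we have a Tits family.

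\subsubsection{Orthogonal groups}\label{sec:orth}
Let $H=\Spin(V)$, where $V=\bigoplus_{i=1}^r(Ke_i\oplus Ke_{-i})\oplus L$ carries the quadratic form $\sum\xi_i\xi_{-i}+\Nm_{L/K}(z)$. The walls are $x_i\pm x_j\in\BZ$ and $2x_i\in\BZ$, and $0<x_r<\dots<x_1<\frac12$ is an alcove.

Suppose that $\bar\pi=-\pi$. For the descent we need a Tits family with a symmetry $\tau$, as in the even unitary case. Define
\[
\tau e_i=(-1)^{i+1}e_{-(r+1-i)},\qquad \tau e_{-i}=(-1)^i\pi^2e_{r+1-i},\qquad
\tau z=\begin{cases}\pi z&r\text{ even},\\ \pi\bar z&r\text{ odd},\end{cases}
\]
for $1\le i\le r$ and $z\in L$. This is a proper similitude with multiplier $-\pi^2$ and square $(-1)^r\pi^2$. It gives an involution in $H_\ad(K)$ which acts on the apartment by $x_i\mapsto\frac12-x_{r+1-i}$.

For $0<i<r$, let $u_i$ be the root element with $e_{i+1}\mapsto e_{i+1}+e_i$ and $e_{-i}\mapsto e_{-i}-e_{-(i+1)}$. Let $u_r\in U_{\epsilon_r}(K)\cong L$ correspond to $1\in L$, and put $u_0=\tau u_r\tau^{-1}$. Then $\tau u_i\tau^{-1}=u_{r-i}$ for all $i$, so $\tau$ permutes the elements $n_i=m(u_i)$ of $H(K)$. These have the required squares. By (BT) and the symmetry $\tau$, all Coxeter relations hold except possibly $n_0n_r=n_rn_0$. But $n_0$ and $n_r$ lie in the spin groups of the subspaces spanned by $e_{\pm1},\pi$ and by $e_{\pm r},1$. These subspaces are orthogonal because $\pi$ has trace zero. So we again have a Tits family.

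\subsection{Obstructions}

\begin{lemma}\label{lem:norm}
Let $H$ be a ramified quasi-split factor of $G_k$ which is not orthogonal, and let $N_\ad$ be the normalizer of a maximal split torus in $H_\ad$. Suppose that a subgroup $\Gamma\subset N_\ad(K)$ maps onto the affine Weyl group of $H$, with kernel killed by $2$. Then $L/K$ is pure.
\end{lemma}

\begin{proof}
We choose an element $w$ of the relative Weyl group, a root $\beta$ with field of definition $L$, and an element $t_0$ of the maximal torus of $H(K)$, such that
\begin{itemize}
\item[(i)] $1+w+\dots+w^{d-1}$ annihilates the translations;
\item[(ii)] $(1+w+\dots+w^{d-1})\beta$ is $d\beta$ minus the sum of the conjugates of $\beta$, and $w^d=1$;
\item[(iii)] $v_L(\beta(t_0))$ is prime to $d$.
\end{itemize}

If $d=2$, let $w$ be the longest element. In types $A$ and $E_6$ it acts on characters as minus the diagram automorphism, which gives (i) and (ii). Let $\beta$ be an end vertex of the Dynkin diagram that is moved by the Galois group, let $\gamma$ be its neighbour, and put $t_0=\Nm_{L/K}\gamma^\vee(\pi)$. Here $\gamma\ne\bar\gamma$, because the type $A_3$ is excluded. Then $\beta(t_0)$ equals $\bar\pi^2/\pi$ in type $A_2$, and $\pi^{-1}$ otherwise.

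If $d=3$, let $w$ be an element of order $3$ in the Weyl group of $G_2$. It is a product of two reflections in Galois-fixed roots. So it rotates the plane of Galois-invariant characters and fixes the orthogonal complement pointwise. This gives (i) and (ii) for any $\beta$ above a short root. Put $t_0=h_\beta(\pi)$, so that $\beta(t_0)=\pi^2$.

Now let $t\in\Gamma$ represent the same translation as $t_0$, and let $g\in\Gamma$ have linear part $w$. By (i), $\prod_{i=0}^{d-1}g^itg^{-i}$ lies in the kernel, so $\beta$ takes the value $\pm1$ on it. By (ii), the element $x=\beta(t)$ satisfies $x^d=\pm\Nm_{L/K}(x)\in K$. By (iii), some power of $x$ times an element of $K$ is a uniformizer of $L$. Its $d$-th power lies in $K$.
\end{proof}

\begin{proposition}\label{prop:nocox}
If $G$ has a Coxeter family over $\bF$, then $L/K$ is pure for every even unitary, $E_6$ or triality factor of $G_\bF$.
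\end{proposition}

\begin{proof}
By (R2) we may work in $H_\ad(K)$.

Let $H$ be a triality factor. Number the reflections so that $s_0s_1$ has order $3$ and $s_0s_2$ has order $2$. The linear part of $s_0s_2$ is the longest element, which acts on the maximal torus by inversion. The elements $m_0^2$ and $m_2^2$ of this torus commute with $m_0m_2$, so they are killed by $2$. So is $m_1^2$, since $m_1$ is conjugate to $m_0$. By (R1), Lemma \ref{lem:norm} applies to $\langle m_0,m_1,m_2\rangle$.

In the other two cases, the affine Dynkin diagram contains a chain $s,s'',s'$ of type $A_3$ whose gradients are short and span a subsystem of type $C_3$. In $C_r$ the gradients are $-\epsilon_1-\epsilon_2$, $\epsilon_2-\epsilon_3$, $\epsilon_1-\epsilon_2$. In $F_4$ they are $-\epsilon_1$, $\frac12(\epsilon_1-\epsilon_2-\epsilon_3-\epsilon_4)$, $\epsilon_4$. The three representatives therefore lie in a Levi subgroup with adjoint group $\PU_6$. The map $\U_6(K)\to\PU_6(K)$ is surjective, since the residue field of $K$ is algebraically closed. So their images in $\PU_6(K)$ lift to monomial matrices $m,m'',m'$ in $\U_6(K)$. We use the notation of \S\ref{sec:unitary}, numbered so that the linear parts of $m$ and $m'$ are the reflections in $\epsilon_1\pm\epsilon_2$.

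Multiplying $m$ and $m'$ by central elements, we may assume that $mm''m=m''mm''$ and $m'm''m'=m''m'm''$. Then $m$ and $m'$ are conjugate by a monomial matrix. Such a matrix preserves the span $V'$ of $e_{\pm1},e_{\pm2}$, because these four lines are the ones moved by $m$, and also the ones moved by $m'$. The commutator of $m$ and $m'$ is a scalar, and it is trivial because both preserve $Le_3$.

So the diagonal matrices $m^2$ and $m'^2$ commute with $m$ and $m'$, which together permute the four lines transitively. Hence they are scalar on $V'$. The two scalars agree, by conjugacy. Thus $g=m'^{-1}m$ is an involution on $V'$. On $V'$ it has the form $\rho_1(y_1)\rho_2(y_2)$, so $y_2=\bar y_2$ and $v_L(y_2)$ is even.

The intersection of the walls of $s$ and $s'$ is fixed by $g$, so it lies in the hyperplane $2x_2=v_L(y_2)$. If $L/K$ were impure, this hyperplane would be a wall by \eqref{eq:walls}. This is impossible, because the pointwise stabilizer of the intersection in the affine Weyl group is $\langle s,s'\rangle$, whose only reflections are $s$ and $s'$.
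\end{proof}

\subsection{Orthogonal factors}\label{sec:CT}
Let $G_k$ be quasi-split and let $H$ be an orthogonal factor. Number its affine simple reflections $s_0,\dots,s_r$ as in \S\ref{sec:orth}, and put $b=\epsilon_1$. The expression $s_b=s_1\cdots s_r\cdots s_1$ is reduced. Since the short roots are all conjugate, we may test (C) and (T) on the translation $\lambda=s_0s_b$. The stabilizer of $b$ is generated by $s_2,\dots,s_r$ and the Weyl groups of the other factors.

\begin{proposition}\label{prop:orth}
\begin{enumerate}
\item Given a Coxeter (resp.\ Tits) family for $G$, the element $t=m_0m_1\cdots m_r\cdots m_1$ is as in \textup{(C)} (resp.\ \textup{(T)}).
\item Let $t$ be as in \textup{(C)}, let $m_1,\dots,m_r$ be the images in $G(k)$ of the elements $n_1,\dots,n_r$ of \S\ref{sec:uniform}, and put $m_0=t(m_1\cdots m_r\cdots m_1)^{-1}$. Then $m_0,\dots,m_r$ satisfy the Coxeter relations. If $t$ is as in \textup{(T)}, they also have the squares required of a Tits family.
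\item If $G$ is adjoint, then \textup{(T)} holds. If $H$ is impure and the projection $G_k\to\Res_{K/k}H_\ad$ lifts to $\Res_{K/k}\SO(V)$, then \textup{(C)} fails.
\end{enumerate}
\end{proposition}

\begin{proof}
In both (1) and (2), put $y=m_1\cdots m_r\cdots m_1$, so that $t=m_0y$. For $2\le i\le r$ we have $s_is_b=s_bs_i$, and lengths add in both products. So $y$ commutes with $m_2,\dots,m_r$. Hence $t$ commutes with these elements if and only if $m_0$ does.

Suppose that $m_1,\dots,m_r$ have the required squares. Collapsing $y^2$ from the middle, we get the product of the $c^\vee(-1)$ over the positive roots $c$ made negative by $s_b$. These roots are $\epsilon_1$ and the $\epsilon_1\pm\epsilon_i$, and their coroots add up to $rb^\vee$. Therefore
\[
m_0^2=t\,s_b(t)\,y^{-2}=t\,s_b(t)\,b^\vee(-1)^r.
\]
So $m_0^2=b^\vee(-1)$ is equivalent to the equation in (T). In (1), $t$ also commutes with the representatives belonging to the other factors. This proves (1).

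For (2), it remains to check the relation between $m_0$ and $m_1$. Write $y=m_1y'm_1$. Then $y'$ commutes with $m_0$ and with $y$, and the latter says that $y'm_1y'm_1=m_1y'm_1y'$. The element $t'=m_1^{-1}tm_1^{-1}=m_1^{-1}m_0m_1y'$ lies in $T(k)$, so it commutes with $t$. We compute
\[
tt'=m_0m_1m_0\cdot y'm_1y',\qquad
t't=m_1^{-1}m_0m_1m_0\cdot y'm_1y'm_1=m_1^{-1}m_0m_1m_0m_1\cdot y'm_1y'.
\]
Hence $m_1m_0m_1m_0=m_0m_1m_0m_1$.

(3) Let $G$ be adjoint, and let $\varpi$ be a uniformizer of $K$. Let $t$ be the image of the element of $\SO(V)$ that multiplies $e_{\pm1}$ by $\varpi^{\pm1}$ and is trivial on their orthogonal complement. As $\Lambda$ is torsion-free, $t$ or $t^{-1}$ represents $\lambda$. It is fixed by the stabilizer of $b$, and $t\,s_b(t)=1=b^\vee(-1)$. So (T) holds.

For the last claim, consider the homomorphism from $T(k)$ to the norm one torus $\SO(L)\subset\SO(V)$. The translation $\lambda$ is represented by $h_\beta(\pi)^{\pm1}$, which maps to $(\pi/\bar\pi)^{\pm1}$. So every representative of $\lambda$ maps to an element $u$ with $\kappa(u)\neq0$. The reflection $s_r$ inverts $\SO(L)$, so (C) forces $u=\pm1$. By Lemma \ref{lem:pure}(2), $L/K$ is then pure.
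\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}\label{sec:proofA}
Part (3) is Proposition \ref{prop:orth}(3).

If $G$ has a Tits family over $\bF$, then every impure factor is orthogonal, by (R1), (R2) and Lemma \ref{lem:norm}. If it has a Coxeter family, then every impure factor is orthogonal or odd unitary, by Proposition \ref{prop:nocox}. Together with Proposition \ref{prop:orth}(1), this proves necessity in (1) and (2).

For sufficiency, use Proposition \ref{prop:orth}(2) for the impure orthogonal factors, \S\ref{sec:unitary} for the odd unitary factors, and Proposition \ref{prop:exist} for the others. Each representative belonging to a factor $H$ is then the product of an element in the image of $H(K)$ and an element of $T(\bF)$ fixed by the Weyl groups of all the other factors. So representatives belonging to different factors commute. We obtain a Coxeter family in (2) and a Tits family in (1), and (R1) finishes the proof. \qed

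\begin{remark}\label{rem:compare}
We explain the differences with \cite{Gan}.

The proof of \cite[Proposition 4.7]{Gan} uses the Hermitian form of \S\ref{sec:unitary} and takes the affine roots with gradient $2\epsilon_i$ to be $2\epsilon_i+\BZ$. By \eqref{eq:walls}, this is right exactly when $L/K$ is impure. For a pure extension, the hyperplanes used there do not bound an alcove.

In \cite[\S 4.3]{Gan}, (BT) is applied to all pairs of gradients for ramified orthogonal, $E_6$ and triality groups. In these cases $b_0$ is short. Together with one of the short simple roots it spans a system of type $B_2$ or $G_2$, of which two short roots are never a basis. Proposition \ref{prop:exist} supplies the missing relation for pure extensions.

Finally, \cite[Remark 4.10]{Gan} assumes that a wildly ramified quadratic extension has no uniformizer of trace zero. This also holds only for impure extensions.
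\end{remark}

\section{Tits groups of affine Weyl groups over $F$}\label{sec:F}

\subsection{Descent}
For a factor $H$ of $G$, we also write $\sigma$ for the Frobenius of $H(\bK)$.

\begin{lemma}\label{lem:twist}
Let $H$ be a ramified factor, and let $H^*$ be its quasi-split inner form, with Frobenius $\sigma^*$ and with a torus and an alcove as in \S\ref{sec:reps}. Choose representatives in $H^*_\ad(\bK)$ of the elements of length zero. There is an identification $H_\bK=H^*_\bK$, matching the tori and the alcoves, under which $\sigma=\Ad(g)\circ\sigma^*$ for one of the chosen representatives $g$.
\end{lemma}

\begin{proof}
By Steinberg's theorem, there is an inner twist defined over $\bK$. By conjugacy, we may assume that it matches the tori and the alcoves. Then $\sigma=\Ad(g')\circ\sigma^*$, where $g'$ stabilizes the torus and the alcove. So $g'=tg$, with $t\in T_\ad(\bK)_1$ and $g$ a chosen representative. Write $t=t_1\sigma(t_1)^{-1}$ with $t_1\in T_\ad(\bK)_1$. Then $\Ad(t_1)^{-1}\circ\sigma\circ\Ad(t_1)=\Ad(g)\circ\sigma^*$.
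\end{proof}

In particular, a ramified factor which is not quasi-split is even unitary or orthogonal, and $\sigma$ acts non-trivially on its affine Dynkin diagram.

\begin{proposition}\label{prop:stable}
If $G$ is pure, there is a Tits family $(n_a)_{a\in\breve\Delta}$ over $\bF$ with $\sigma(n_a)=n_{\sigma a}$.
\end{proposition}

\begin{proof}
The group $(\Res_{K/F}H)(\bF)$ is a product of copies of $H(\bK)$ that are permuted cyclically by the Frobenius. By (R3), it suffices to treat $H$ over $K$.

If $H$ splits over $\bK$, the result is in \cite[\S 6]{GH}, and we recall the argument. The affine root group $U_a$ is a free $\fkO_\bK$-module of rank one. The stabilizer of $a$ in $\langle\sigma\rangle$ acts on it semilinearly, and so fixes a generator. We can thus choose generators $u_a$ with $\sigma(u_a)=u_{\sigma a}$. Put $n_a=m(u_a)$. Let $a,a'$ have linearly independent gradients $b,b'$. If $ib+jb'$ is a root with $i,j\in\BZ$, then $ia+ja'$ is an affine root, so $ij\geq0$. Hence $b,b'$ form a basis of the closed subsystem of roots in $\BZ b+\BZ b'$. Now apply (BT) in the corresponding reductive subgroup.

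Let $H$ be ramified. If it is even unitary or orthogonal, then \S\ref{sec:unitary} and \S\ref{sec:orth} give a Tits family in $H^*(K)$ and an involution $\tau\in H_\ad^*(K)$ permuting it. This $\tau$ represents the non-trivial element of length zero. In the other cases there is no such element, and \S\ref{sec:reps} again gives a Tits family in $H^*(K)$. By Lemma \ref{lem:twist}, we may assume that $\sigma$ is $\sigma^*$ or $\Ad(\tau)\circ\sigma^*$. Both permute the family.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(1) and (3)]
We argue as in \cite[\S 6]{GH}. Take the family of Proposition \ref{prop:stable}, and put $\breve\CT_\af=\bS_2\langle n_a\rangle$. The cross-section satisfies $\sigma(n_w)=n_{\sigma w}$. So $\breve\CT_\af^\sigma$ maps onto $W_\af$ with kernel $S_2$, and it lies in $N_G(S)(F)\subset N_G(A)(F)$. The elements $n_{s_\CX}$ satisfy the Coxeter relations, by the statement on lengths in \S\ref{sec:WF}.

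If $\CX$ is a union of copies of $A_1$, then $n_{s_\CX}^2=c_\CX(-1)$. For a copy of $A_2$ with gradients $b,b'$, we have $(n_an_{a'}n_a)^2=(2b^\vee+2b'^\vee)(-1)=1$. By \eqref{eq:coroot}, the squares are as required in both cases. This proves (1).

Part (3) now follows from the argument of \S\ref{sec:proofA} with $k=F$, using (1) for the factors that are not impure.
\end{proof}

\subsection{Inner forms of unitary groups}\label{sec:innerU}
Lemma \ref{lem:norm} also holds for a non-quasi-split even unitary factor $H=\SU(V)$. Here $V$ is the orthogonal sum of $r-1\geq2$ hyperbolic planes, with bases $e_{\pm i}$, and an anisotropic plane $V_0$. For an element $t$ of the minimal Levi subgroup of $H_\ad(K)$, let $\beta(t)\in L^\times$ be the ratio of its eigenvalues on $e_1$ and $e_2$.

Let $t_0\in H(K)$ act by $\pi$ on $e_1$, by $\bar\pi^{-1}$ on $e_{-1}$, trivially on the other $e_{\pm i}$, and with determinant $\bar\pi/\pi$ on $V_0$. Let $t\in\Gamma$ represent the same translation, and let $g\in\Gamma$ have linear part $-1$. Then $x=\beta(t)$ is a uniformizer, and $\beta(gtg^{-1})=\bar x^{-1}$. The element $tgtg^{-1}$ lies in the kernel, so $\bar x=\pm x$ and $L/K$ is pure.

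With (R1) and (R2), this proves the first statement of Theorem \ref{thm:B}(2).

\subsection{Inner forms of orthogonal groups}
Adjoint groups and simply connected groups are products of Weil restrictions, so the existence question for them can be treated one factor at a time. By what we have proved and Proposition \ref{prop:orth}(3), the following proposition completes the proof of Theorem \ref{thm:B}.

\begin{proposition}
Let $H$ be an impure non-quasi-split orthogonal factor of type $D_{r+1}$. The affine Weyl group has a Tits group in $H_\ad(K)$. It has one in $H(K)$ if and only if $r=3$, or $r$ is odd and $\operatorname{char}K=2$.
\end{proposition}

\begin{proof}
We use the description of $H$ in \cite[\S 10.1]{BT1} and \cite[\S 4]{Ti79}. Let $D$ be the quaternion division algebra over $K$, with its standard involution and valuation $v_D$. Then $H=\Spin(V)$, where $V$ is a right $D$-space of dimension $r+1$ with a pseudo-quadratic form $q:V\to D/K$ and associated skew-Hermitian form $\langle\,,\rangle$. We have $V=P_1\perp\dots\perp P_l\perp V_0$ with $l=\lfloor r/2\rfloor$. Each $P_i$ is a hyperbolic plane with basis $e_{\pm i}$. The space $V_0$ is anisotropic, of dimension $1$ if $r$ is even and $2$ if $r$ is odd.

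The normalizer of the split torus in $\SO(V)(K)$ is the product of $\SO(V_0)(K)$ and the group of monomial isometries of $\bigoplus P_i$. For $a\in D^\times$, let $\rho_i(a)$ be the isometry $e_{-i}\mapsto e_ia$, $e_i\mapsto-e_{-i}\bar a^{-1}$ of $P_i$. In suitable coordinates it acts on the apartment as the reflection in $2x_i=v_D(a)$. The map $\pi_1(\SO(V))_{\Gamma_0}\to\pi_1(H_\ad)_{\Gamma_0}$ is zero. So the image of this normalizer in the Iwahori-Weyl group of $H_\ad$ is the affine Weyl group, which is therefore $\BZ^l\rtimes W(B_l)$. We take the alcove $0<x_l<\dots<x_1<\frac12$, with reflections $s_0,\dots,s_l$. A representative of $s_0$ acts on $P_1$ as $\rho_1(a)$ with $v_D(a)=1$. A representative of $s_l$ acts on $P_l$ as $\rho_l(a)$ with $v_D(a)=0$.

Over $\bK$, the Frobenius reverses the affine Dynkin diagram. The reflections $s_0$ and $s_l$ correspond to the outermost orbit and the middle orbit. The two gradients in the outermost orbit add up to a root, and so do the two in the middle orbit if $r$ is odd. For such an orbit, twice the restricted gradient is a root, so the required square is $1$. If $r$ is even, the middle orbit is a single vertex whose gradient restricts to a root $\pm2\epsilon_i$. As that root group is parametrized by $K$, this vertex corresponds to $s_l$.

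The image of $\bS_2$ in $\SO(V)$ consists of the sign vectors $(\xi_1,\dots,\xi_r)$ with product $1$, and it maps injectively to $H_\ad$. The Frobenius reverses these vectors, so the fixed ones lie in the maximal $K$-split torus. Hence, both in $H$ and in $H_\ad$, the group $S_2$ is centralized by $M(K)$. By \S\ref{sec:WF} it is then normal in $N(K)$. By (R1), we only need to consider Tits families.

\emph{The adjoint group.} Let $m_1,\dots,m_{l-1}$ be given by the formulas for the $n_i$ in \S\ref{sec:unitary}. Let $m_0=\rho_1(a)$, where $\bar a=-a$ and $v_D(a)=1$. Let $m_l=\rho_l(a')$, where $a'=1$ if $r$ is even, and $a'$ is a unit with $\bar a'=-a'$ if $r$ is odd. The squares are as required, and the Coxeter relations follow as in \eqref{eq:four}.

\emph{The group $H$, for $r$ even.} Here $\SO(V_0)$ is the norm one torus of $L/K$. The squares of the members of a Tits family lie in the split torus, so the group they generate acts on $V_0$ by $\pm1$. This group contains an element inducing the translation $(1,0,\dots,0)$. Its image in $(D^\times)^l\times\SO(V_0)(K)$ is $(c_1,\dots,c_l,\pm1)$, with $\sum v_D(c_i)=1$. Its Kottwitz invariant in $\pi_1(\SO(V))=\BZ/2$ is $\sum v_D(c_i)+\kappa(\pm1)$, which is non-zero by Lemma \ref{lem:pure}(2). This is impossible for an element coming from $H(K)$.

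\emph{The group $H$, for $r$ odd and $\operatorname{char}K=0$.} The discriminant of a diagonal form $\langle y_1,\dots,y_j\rangle$ is $\prod y_i^2\in K^\times/K^{\times2}$, and $L$ is generated by a square root of the discriminant $\delta$ of $V_0$. Consider an involution in $\SO(V)(K)$ with $(-1)$-eigenspace $V^-$. Its two lifts are central in $\Spin(V^-)$. They are $K$-rational involutions if and only if $V^-$ has even dimension and trivial discriminant.

Suppose that the involution represents $s_0$ or $s_l$, and acts on the relevant plane as $\rho_i(a)$. Then $\bar a=-a$, and $V^-\cap P_i$ is spanned by $e_ia-e_{-i}$, so it is the line $\langle2a\rangle$. On each of the other planes the involution is $\pm1$. So it lifts to an involution in $H(K)$ if and only if $V^-\cap V_0$ is a line of discriminant $a^2$.

A Tits family thus gives two lines in $V_0$, whose discriminants have odd and even valuation. If $l\geq2$, then $m_0$ and $m_l$ commute, so these two distinct lines are orthogonal. Then $v_K(\delta)$ is odd and $L/K$ is pure, a contradiction.

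If $l=1$, that is $r=3$, there is no Coxeter relation to satisfy. Take $a$ of trace zero, with $a^2$ a uniformizer of $K$ for $s_0$, and with $a$ a unit and $K(a)/K$ unramified for $s_1$. In both cases $K(a)\not\cong L$. So $a^2\delta$ is not a square, and it equals $a'^2$ for some $a'\in D$ of trace zero. Skew-Hermitian forms over $D$ are classified by dimension and discriminant \cite{Tsu}, so $V_0\cong\langle a,a'\rangle$. The required lines therefore exist.

\emph{The group $H$, for $r$ odd and $\operatorname{char}K=2$.} All required squares are $1$. It suffices to find involutions
\[
u_0\in U_{-\epsilon_1}(K),\qquad u_i\in U_{\epsilon_i-\epsilon_{i+1}}(K)\ \ (0<i<l),\qquad u_l\in U_{2\epsilon_l}(K)
\]
such that $m(u_i)$ represents $s_i$. Indeed, the $m(u_i)$ are then involutions. The relation between $m(u_0)$ and $m(u_l)$, for $l\geq2$, holds because $U_{\pm\epsilon_1}$ commutes with $U_{\pm2\epsilon_l}$. The other relations follow from (BT).

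For $i>0$ the root group is $D$ or $K$, and we take the element $1$. The elements $u$ of $U_{-\epsilon_1}(K)$ correspond to the pairs $(z,y)$ with $z\in V_0$ and $y$ in the coset $q(z)$, through $ue_1=e_1+z+e_{-1}y$. We have $m(u)e_1=e_{-1}y$, and $u^2$ corresponds to $(0,\langle z,z\rangle)$. The map $z\mapsto\langle z,z\rangle=y+\bar y$ is a quadratic form in $8$ variables over $K$, so it has a zero $z\neq0$. For this $z$ we have $y^2\in K$, and $y\notin K$ since $V_0$ is anisotropic. Write $y^2=c^2+c'^2\varpi$, where $c,c'\in K$ and $\varpi$ is a uniformizer. Then $c'\neq0$, and $v_D(y+c)$ is odd. Replace $y$ by $y+c$, and then $(z,y)$ by $(za,\bar aya)$ for a suitable $a\in D^\times$. This gives $v_D(y)=-1$, as required for $u_0$.
\end{proof}

\section{Tits groups of Iwahori-Weyl groups}\label{sec:IW}

\subsection{Proof of Theorem \ref{thm:C}(1)}
By a \emph{section} over a $\bW_0$-stable subgroup of $\Lambda$, we mean an equivariant homomorphic section of $\kappa:T(\bF)/\bS_2\to\Lambda$ over that subgroup. The intersection of a Tits group with $T(\bF)$ defines a section over its group of translations.

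For a factor $H$ of $G_\bF$, let $\Lambda_H\subset\Lambda$ be the group of translations in its affine Weyl group. Let $\Lambda_H^\ad\supset\Lambda_H$ be the group of translations for $H_\ad$. We call $H$ \emph{active} if $\bO$ acts non-trivially on its affine Dynkin diagram. Equivalently, the image of $\Lambda\to\Lambda_H^\ad$ is larger than $\Lambda_H$. An active factor is split, even unitary or orthogonal.

\begin{lemma}\label{lem:active}
Let $\varsigma$ be a section over $\Lambda$, and let $H$ be active. Let $\beta$ lie above a root $b$ conjugate to $b_0$, in the notation of \S\ref{sec:uniform}. Then $h_\beta(\pi)\bS_2\in\varsigma(\Lambda_H)$ for some uniformizer $\pi$ of $L$.
\end{lemma}

\begin{proof}
The map $v_L\circ\beta:\Lambda\to\BZ$ is surjective. Indeed, if $H$ is split and not of type $C_r$ ($r\ge1$), then the long root $\beta$ pairs to $1$ with some coroot. In the other cases $\Lambda_H$ has index $2$ in $\Lambda_H^\ad$, so $\Lambda$ maps onto $\Lambda_H^\ad$. On the latter group $v_L\circ\beta$ is surjective, because $\beta$ is conjugate to a simple root under the relative Weyl group.

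So there is a $t$ with $t\bS_2\in\varsigma(\Lambda)$ such that $\pi=\beta(t)$ is a uniformizer. By \eqref{eq:refl}, $h_\beta(\pi)=t\,s_b(t)^{-1}$.
\end{proof}

\emph{Necessity.} Let $\breve\CT$ be a Tits group of $\bW$. Conditions (a) and (c) are clear. Suppose that an impure factor $H$ is active. It is orthogonal by Theorem \ref{thm:A}, and we use the notation of \S\ref{sec:CT}. By Lemma \ref{lem:active}, $\breve\CT$ contains some $h_\beta(\pi)$ with $\beta$ above $\epsilon_1$. It also contains the element $t$ of Proposition \ref{prop:orth}(1), so $t\in h_\beta(\pi)^{\pm1}\bS_2$. Let $\beta'$ lie above $\epsilon_r$. As $t$ is fixed by $s_r$ and $s_r\beta'=-\beta'$, we have $\beta'(t)=\pm1$. Now \eqref{eq:D3} gives $\bar\pi=\pm\pi$, a contradiction. This proves (b).

\emph{Sufficiency.} Assume (a), (b) and (c), and let $\varsigma$ be a section over $\Lambda$. Let $H$ be active, and let $\pi$ be given by Lemma \ref{lem:active} for $b=b_0$. We claim that $\pi^d\in K$.

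We may assume that $d=2$. Then $L/K$ is pure, by (b). Choose $b'$ and $\beta'$ as in \eqref{eq:D3}. The reflection $s_{b'}$ fixes the class of $h_\beta(\pi)$ in $\Lambda_H$, so it fixes $h_\beta(\pi)$ modulo $\bS_2$. Applying $\beta'$, we find that $u=\pi/\bar\pi$ satisfies $u^2=\pm1$. Since $\bar u=u^{-1}$, the equation $u^2=-1$ would make $u$ a unit of trace zero, against Lemma \ref{lem:pure}(2). So $u=\pm1$, and the claim follows.

Form a Tits group $\breve\CT_\af$ as in \S\ref{sec:proofA}, using these uniformizers in Proposition \ref{prop:exist} for the active factors. It defines a section $\varsigma_\af$ over $\bigoplus_H\Lambda_H$. If $H$ is active, then $\breve\CT_\af$ contains $h_\beta(\pi)$. The conjugates of the class of $h_\beta(\pi)$ generate $\Lambda_H$, because this class and $s_1,\dots,s_r$ generate the affine Weyl group of $H$. So $\varsigma_\af=\varsigma$ on $\Lambda_H$.

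The projections to the inactive factors define an equivariant retraction $\pr$ of $\Lambda$ onto the sum of the inactive $\Lambda_H$. It vanishes on the active $\Lambda_H$. Hence
\[
\varsigma'(\mu)=\varsigma(\mu-\pr\mu)\,\varsigma_\af(\pr\mu)
\]
is a section over $\Lambda$ that extends $\varsigma_\af$. Let $\tilde\Lambda\subset T(\bF)$ be the preimage of $\varsigma'(\Lambda)$. It is normalized by $\breve\CT_\af$ and contains $\breve\CT_\af\cap T(\bF)$. So $\tilde\Lambda\breve\CT_\af$ is a group meeting $T(\bF)$ in $\tilde\Lambda$, and it is a Tits group of $\bW$. \qed

\subsection{Proof of Theorem \ref{thm:C}(2)}
Suppose that $\bW$ has a Tits group. By Theorem \ref{thm:A}, an impure factor is orthogonal. Over $\bK$, the corresponding absolutely almost simple group is then $\Spin(V)$, $\SO(V)$ or the adjoint group. The first two are excluded by Proposition \ref{prop:orth}, and the third by condition (b). So $G$ is pure.

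Conversely, let $G$ be pure. We may assume that $G$ is absolutely almost simple and $K=F$. By Theorem \ref{thm:GH}, we may also assume that it is ramified. The groups $\pi_1(G)\subset\pi_1(G_\ad)$ are either cyclic, with the Galois group acting through $-1$, or subgroups of $(\BZ/2)^2$ with its non-trivial action. So $\bO$ has order at most $2$, and it is trivial unless $G$ is even unitary or orthogonal. If $\bO=1$, Theorem \ref{thm:B}(1) applies. Assume that $\bO$ has order $2$.

Take the Tits family from the proof of Proposition \ref{prop:stable}, with $\sigma$ equal to $\sigma^*$ or $\Ad(\tau)\circ\sigma^*$. It suffices to find a $\sigma$-fixed involution $\omega$ that represents the generator of $\bO$ and permutes the family. Then $\breve\CT_\af\rtimes\langle\omega\rangle$ and its group of $\sigma$-fixed points are Tits groups of $\bW$ and $W$.

Suppose that $\bO$ maps non-trivially to $\pi_1(G_\ad)_{\Gamma_0}$. Then $G\to G_\ad$ has odd degree. The preimage of $\langle\tau\rangle$ is a commutative finite group scheme whose $2$-primary part maps isomorphically onto $\langle\tau\rangle$. So $\tau$ has a unique lift $\omega$ of order $2$. By uniqueness, $\omega$ is fixed by $\sigma$.

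Otherwise, the generator of $\bO$ lies in the kernel of $\Lambda\to X_*(T_\ad)_{\Gamma_0}$. It is then the class of some $\nu=\mu-\bar\mu\in X_*(T)$ with $\mu\in X_*(T_\ad)$. The class of $\mu$ modulo $X_*(T)$ is Galois-invariant, so it is killed by $2$. Thus $2\mu\in X_*(T)$ and $\mu+\bar\mu\in X_*(S)$. The element $\omega=(2\mu)(-1)$ is central, and $\omega^2=1$. Choose $\pi$ with $\bar\pi=-\pi$. Since $\bar\nu=-\nu$, we have
\[
\omega=\nu(-1)\cdot(\mu+\bar\mu)(-1)=\Nm_{L/K}(\nu(\pi))\cdot(\mu+\bar\mu)(-1).
\]
So $\kappa(\omega)$ is the class of $\nu$, and $\omega$ is fixed by $\sigma^*$. Being central, it is fixed by $\sigma$. \qed

\begin{remark}
The same argument gives Tits groups of $\bW$ and $W$ for all unitary groups $\U(V)$ attached to a pure extension with $\dim V\geq3$. Here $\bO$ has order $2$. One takes $\omega=\rho_1(1)$ in even dimension and $\omega=-1$ in odd dimension.
\end{remark}

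\subsection{Tamely ramified groups}
Suppose that $G$ splits over a tamely ramified extension $E/\bF$ of degree $e$. Let $\gamma$ generate its Galois group, and let $\pi_E$ be a uniformizer with $\gamma\pi_E=\zeta\pi_E$, where $\zeta$ is a root of unity. We view $\kk^\times$ as a subgroup of $\bF^\times$, and put $S(\kk)=X_*(S)\otimes\kk^\times$. Since $\kk^\times$ is divisible, the norm maps $X_*(T)\otimes\kk^\times$ onto $S(\kk)$. From \S\ref{sec:kott} and $\fkO_E^\times=\kk^\times\times(1+\fkp_E)$, we get a $\bW_0$-equivariant decomposition
\begin{equation}\label{eq:tame}
T(\bF)_1=S(\kk)\times T_+,
\end{equation}
where $T_+$ has no torsion prime to $p$. The group $\bS_2$ lies in $S(\kk)$ if $p\neq2$, and in $T_+$ if $p=2$. Let $\bar S_2$ be its projection to $S(\kk)$.

\begin{corollary}\label{cor:tame}
For tamely ramified $G$, the group $\bW$ has a Tits group if and only if there is a $\bW_0$-equivariant homomorphism $f:X_*(T)\to S(\kk)/\bar S_2$ with
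\[
f(\nu-\gamma\nu)=(\nu+\gamma\nu+\dots+\gamma^{e-1}\nu)(\zeta)\qquad\text{for all }\nu\in X_*(T).
\]
\end{corollary}

\begin{proof}
As $G$ is pure, only condition (c) of Theorem \ref{thm:C}(1) is in question. The map $\psi(\nu)=\Nm_{E/\bF}\nu(\pi_E)$ is an equivariant lift of $X_*(T)\to\Lambda$. We have $\psi(\gamma\nu)=\Nm_{E/\bF}\nu(\zeta^{-1}\pi_E)$, so $\psi(\nu-\gamma\nu)$ is the right-hand side of the displayed formula. The sections over $\Lambda$ are the maps $\psi f^{-1}$, where $f:X_*(T)\to T(\bF)_1/\bS_2$ is an equivariant homomorphism that agrees with $\psi$ on $(1-\gamma)X_*(T)$. By \eqref{eq:tame}, we may project $f$ to the direct factor $S(\kk)/\bar S_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(3)]
Let $\ell\ne p$ be an odd prime. Let $Z$ be the norm one torus of a totally ramified extension of $F$ of degree $\ell^2$. It contains the scalars $\mu_{\ell^2}$, and it is anisotropic over $\bF$. Put
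\[
G=(\SL_\ell\times Z)/\mu_\ell,
\]
where the center of $\SL_\ell$ is identified with $\mu_\ell\subset Z$. This group is tamely ramified, with center $Z$ and derived group $\SL_\ell$. We may take $S$ to be the diagonal torus of $\SL_\ell$.

Let $z\in Z(\bF)$ be a scalar of order $\ell^2$. Then $z^\ell\in S(\kk)$ and $z\notin S(\kk)$. By \eqref{eq:tame}, the $\ell$-power torsion of $T(\bF)_1$ lies in $S(\kk)$. So $\kappa(z)$ has order $\ell$, and it is fixed by $\bW_0$.

Suppose that there is a section $\varsigma$ over $\Lambda$. Since $\ell$ is odd, the coset $\varsigma(\kappa(z))$ of $\bS_2$ contains exactly one element $t$ with $t^\ell=1$. By uniqueness, $t$ is fixed by $\bW_0$. Then $tz^{-1}\in T(\bF)_1$ has $\ell$-power order, so it is a diagonal matrix in $\SL_\ell$. It is fixed by all permutations, so it lies in $\mu_\ell$. This gives $z^\ell=t^\ell=1$, a contradiction. Hence condition (c) fails, and $\bW$ has no Tits group.
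\end{proof}

\end{document}
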